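\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
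\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Schr\"odinger equation with defocusing boundary condition]{Wellposedness and scattering for a Schr\"odinger equation with defocusing boundary condition of arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q55; Secondary: 35P25, 47H05}
\keywords{Schr\"odinger equation, nonlinear boundary condition, supercritical nonlinearity, wellposedness, scattering}

\begin{abstract}
We consider the Schr\"odinger equation $\ii u_t+\Delta u=0$ on the half-space $\{x>0\}\subseteq\R^n$ with the defocusing boundary condition $u_x=\abs{u}^{p-1}u$ at $x=0$. For every dimension $n\geq1$, every power $0<p<\infty$ and all data in $L^2$ we prove global existence, uniqueness and scattering. This includes the mass-critical, energy-critical and energy-supercritical problems with large data. The flow is Lipschitz continuous on all of $L^2$, uniformly in time, and the optimal constant is $\max\{p,1/p\}^{1/2}$. We also prove conservation of energy, wellposedness and asymptotic completeness in the energy space, and time-independent $H^2$-bounds. The proofs reduce the problem to an equation on the boundary and use its monotonicity.
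\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\geq1$ and $\Omega=(0,\infty)\times\R^{n-1}$, with points $(x,y)$ and boundary $\Gamma=\{x=0\}$. The subject of this paper is the problem
\begin{align}\label{eq:IP}
\begin{cases}
\ii u_t+\Delta u=0 & \text{in }\Omega\times\R,\\
u_x=f(u) & \text{on }\Gamma\times\R,\\
u(0)=u_0 & \text{in }\Omega,
\end{cases}
\qquad\text{where } f(\zeta)=\abs{\zeta}^{p-1}\zeta,\quad 0<p<\infty.
\end{align}
The equation in the interior is linear. The boundary condition is conservative and reversible in time, and its growth is not restricted. We show that \eqref{eq:IP} is globally wellposed and that all solutions scatter, whatever the dimension, the power and the size of the data.

\medskip

Problem \eqref{eq:IP} is the paraxial model for a beam in a linear medium that contains a thin defocusing layer. Indeed, the even extension of $u$ solves
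\begin{align}\label{eq:delta}
\ii u_t+\Delta u=2\delta_0(x)f(u)\qquad\text{in }\R^n\times\R.
\end{align}
For $n=1$ the limit of thin layers is justified in \cite{CFNT,HKV}. For $p>1$ the problem is invariant under $u\mapsto\nu^{1/(p-1)}u(\nu x,\nu y,\nu^2t)$, $\nu>0$, and the critical Sobolev index is $\frac n2-\frac1{p-1}$. Thus $p=1+\frac2n$ is mass-critical. If $n\geq3$, then $p=\frac n{n-2}$ is energy-critical and all larger powers are energy-supercritical.

Most of the known results concern $n=1$, where every power is energy-subcritical. Wellposedness in $H^1$ and related spaces is treated in \cite{AT,KK,BO}, and scattering in $H^1$ for focusing mass-supercritical powers in \cite{AFH}. Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved global wellposedness and scattering for all data in $L^2$ in the mass-critical case $n=1$, $p=3$. For $n\geq2$, Strichartz estimates with boundary data and their nonlinear applications were developed by Audiard \cite{Aud}, by Ogawa, Sato and Tsuhara \cite{OST}, and by Garofalo and Staffilani \cite{GS}. A contraction argument based on such estimates does not reach beyond the critical power, and at that power it gives global solutions only for small data. To our knowledge, global wellposedness and scattering for large data have been open for the critical and supercritical problems in every dimension $n\geq2$, and the same holds for the $L^2$-theory with $n=1$, $p>3$. Monotone operator methods are known to apply to dissipative boundary conditions \cite{LT}, but \eqref{eq:IP} has no dissipation.

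\medskip

Our starting point is the way in which Ohrem, Reichel and Schnaubelt \cite{ORS} treat the one-dimensional wave equation with the boundary condition $u_x=(f(u_t))_t$. They solve the linear equation for given boundary values, so that only an equation on the boundary is left. The leading term of the Dirichlet-to-Neumann map has a sign. Together with the monotonicity of the nonlinearity, this sign yields uniqueness and continuous dependence without any Lipschitz or growth condition. An earlier argument of this kind, for the wave equation with a unilateral constraint, is due to Lebeau and Schatzman \cite{LS}.

For \eqref{eq:IP} there are no characteristics and the unknown is complex, so we work with angles instead of signs. The symbol of the Dirichlet-to-Neumann map takes its values in a quadrant. The resulting positivity was used in \cite[Proposition~3.1]{HKV} to bound a single solution of the cubic problem on the line. The map $f$ is monotone with an angle smaller than $\pi/2$. This is the inequality of Liskevich and Perelmuter \cite{LP}, which Okazawa and Yokota \cite{OY} applied to the complex Ginzburg--Landau equation. The new observation is that the two angles add up to less than $\pi$ for every $p$. Hence the boundary equation becomes monotone and coercive after a rotation, and the mass of the \emph{difference} of two solutions is controlled for all times.

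\medskip

Throughout, $n\geq1$ and $0<p<\infty$ are arbitrary, and for $n=1$ integration over $\Gamma$ means evaluation at $x=0$. We write $\norm{\cdot}$ and $\ip{v}{w}=\int v\overline w$ for the norm and the inner product of $L^2=L^2(\Omega)$, and we set
\begin{align*}
\mu=\max\{p,1/p\}^{1/2}.
\end{align*}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
For every $u_0\in L^2$, problem \eqref{eq:IP} has a unique solution $u\in C(\R;L^2)$. It satisfies
\begin{align}\label{eq:apriori}
\norm{u(t)}=\norm{u_0}\quad\text{for all }t\in\R,\qquad\int_{\Gamma\times\R}\abs{u}^{p+1}\der(y,t)\leq\norm{u_0}^2.
\end{align}
Any two solutions $u,v$ on an interval $I$ satisfy
\begin{align}\label{eq:lip}
\norm{u(t)-v(t)}\leq\mu\,\norm{u(s)-v(s)}\qquad\text{for all }s,t\in I,
\end{align}
and $\mu$ cannot be replaced by a smaller constant.
\end{theorem}

Functions in $L^2$ have no boundary values in general, so the notion of solution needs an explanation. We define traces by Green's formula.

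\begin{definition}[traces]\label{def:traces}
Let $I$ be an interval, $w\in C(I;L^2)$ and $F\in L^1_{\mathrm{loc}}(I;L^2)$, and let $q,g$ be distributions on $\Gamma\times I^\circ$. We say that $w$ \emph{solves $\ii w_t+\Delta w=F$ with traces $(q,g)$} if
\begin{align}\label{eq:weak}
\int_I\bigl(\ip{w}{\ii\varphi_t+\Delta\varphi}-\ip{F}{\varphi}\bigr)\der t=\int_{\Gamma\times I}\bigl(g\,\overline\varphi-q\,\overline{\varphi_x}\bigr)\der(y,t)
\end{align}
for all $\varphi\in C_c^\infty(\overline\Omega\times I^\circ)$.
\end{definition}

Since $\varphi$ and $\varphi_x$ can be prescribed independently on $\Gamma$, the traces are determined by $w$. For $w\in C^1(I;H^2)$ they are $q=w|_\Gamma$ and $g=w_x|_\Gamma$.

\begin{definition}[solution]\label{def:solution}
A function $u\in C(I;L^2)$ is a \emph{solution} on $I$ if it solves $\ii u_t+\Delta u=0$ with traces $(q,f(q))$, where $q\in L^{p+1}(\Gamma\times I')$ for every compact $I'\subseteq I$. On $\Gamma$ we then write $u$ for $q$. It is a solution of \eqref{eq:IP} if in addition $u(0)=u_0$.
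\end{definition}

Next we describe the behaviour for large times. Let $\Delta_N$ be the Neumann Laplacian on $\Omega$ and $S(t)=\ee^{\ii t\Delta_N}$.

\begin{theorem}\label{thm:scattering}
For every $u_0\in L^2$ there are $u_\pm\in L^2$ such that $\norm{u(t)-S(t)u_\pm}\to0$ as $t\to\pm\infty$. The maps $W_\pm\colon u_0\mapsto u_\pm$ are bijections of $L^2$, and both $W_\pm$ and $W_\pm^{-1}$ are Lipschitz continuous with constant $\mu$.
\end{theorem}

The energy of \eqref{eq:IP} is
\begin{align*}
E(v)=\tfrac12\norm{\nabla v}^2+\tfrac1{p+1}\int_\Gamma\abs{v}^{p+1}\der y.
\end{align*}
It is defined on the space $\calE=\{v\in H^1(\Omega)\colon v|_\Gamma\in L^{p+1}(\Gamma)\}$ with norm $\norm{v}_{H^1}+\norm{v}_{L^{p+1}(\Gamma)}$. We put $E=\infty$ on $L^2\setminus\calE$.

\begin{theorem}\label{thm:energy}
If $u_0\in\calE$, then $u\in C(\R;\calE)$, $u_\pm\in H^1$ and
\begin{align*}
E(u(t))=E(u_0)=\tfrac12\norm{\nabla u_\pm}^2\qquad\text{for all }t\in\R.
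\end{align*}
Moreover, $\norm{u(t)-S(t)u_\pm}_{H^1}+\norm{u(t)}_{L^{p+1}(\Gamma)}\to0$ as $t\to\pm\infty$, and $W_\pm\colon\calE\to H^1$ are homeomorphisms. If $u_0^{j}\to u_0$ in $\calE$, then the corresponding solutions satisfy $\sup_{t\in\R}\norm{u^j(t)-u(t)}_{\calE}\to0$.
\end{theorem}

Strong solutions are those with values in $\calD=\{v\in H^2(\Omega)\colon v_x=f(v)\text{ on }\Gamma\}$.

\begin{theorem}\label{thm:strong}
If $u_0\in\calD$, then $u(t)\in\calD$ for all $t\in\R$, and
\begin{align*}
\sup_{t\in\R}\norm{u(t)}_{H^2}\leq C(n,p)\norm{u_0}_{H^2}.
\end{align*}
In particular, $u$ is bounded on $\Omega\times\R$ if $n\leq3$.
\end{theorem}

\begin{remark}
Uniqueness in the energy class is unconditional. Suppose that $u\colon I\to\calE$ is bounded and weakly continuous, and that $\ii\frac{\mathrm d}{\mathrm dt}\ip u\varphi=\ip{\nabla u}{\nabla\varphi}+\int_\Gamma f(u)\overline\varphi\der y$ for all $\varphi\in\calE$. Integrating over $(s,t)$ with $\varphi=u(t)-u(s)$ gives $\norm{u(t)-u(s)}^2\leq C\abs{t-s}$. So $u$ is a solution in the sense of Definition~\ref{def:solution}.
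\end{remark}

\begin{remark}
Since odd functions of $x$ evolve freely under \eqref{eq:delta}, the theorems carry over to that equation. They are in strong contrast with what is known for $\ii u_t+\Delta u=\abs u^{p-1}u$ on $\R^n$. That equation is illposed below the critical regularity \cite{CCT}, scattering fails for $1<p\leq1+\frac2n$ \cite{Bar}, and smooth solutions blow up for certain energy-supercritical pairs $(n,p)$ \cite{MRRS}. We do not study regularity beyond $H^2$ here.
\end{remark}

\begin{remark}
The sign of the nonlinearity is essential. For $n=1$ and $p\neq1$, the condition $u_x=-f(u)$ admits the standing waves $\kappa^{1/(p-1)}\ee^{\ii\kappa^2t-\kappa x}$, $\kappa>0$. They do not scatter. Two of them with nearby values of $\kappa$ get out of phase, so \eqref{eq:lip} fails for every constant.
\end{remark}

In Section~\ref{sec:variables} we pass to Fourier variables in which the boundary operators are explicit. Section~\ref{sec:linear} treats the linear equation and contains the basic inequality. In Section~\ref{sec:main} we prove Theorem~\ref{thm:scattering} and all of Theorem~\ref{thm:main} except for the optimality of $\mu$. Strong solutions are studied in Section~\ref{sec:strong}, and they are used in Section~\ref{sec:energy} to prove Theorem~\ref{thm:energy}. The optimality of $\mu$ is shown in Section~\ref{sec:optimal}. Appendices~\ref{app:A} and~\ref{app:B} collect technical lemmas.

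\section{A change of variables}\label{sec:variables}

Let $\hat v$ denote the unitary Fourier transform with respect to $y$, with dual variable $\xi$. In the interior we use
\begin{align*}
\calC v(\eta,\xi)=\sqrt{\tfrac2\pi}\int_0^\infty\cos(\eta x)\,\hat v(x,\xi)\der x,\qquad\omega=\eta^2+\abs\xi^2.
\end{align*}
The map $\calC$ is unitary from $L^2$ onto $L^2((0,\infty)\times\R^{n-1})$. We have $\calC S(t)v=\ee^{-\ii t\omega}\calC v$, and $\norm{\nabla v}^2=\int\omega\abs{\calC v}^2$ for $v\in H^1$. For $v\in H^2$, integration by parts gives
\begin{align}\label{eq:cos}
\calC\Delta v=-\omega\,\calC v-\sqrt{\tfrac2\pi}\,\widehat{v_x}(0,\xi).
\end{align}

On the boundary we measure the time frequency from the paraboloid of tangential waves, that is, we set
\begin{align*}
\calF g(\tau,\xi)=\frac1{\sqrt{2\pi}}\int_\R\ee^{\ii t(\tau+\abs\xi^2)}\hat g(\xi,t)\der t.
\end{align*}
This map is unitary on $L^2(\Gamma\times\R)$ and extends to tempered distributions. Waves propagate into $\Omega$ for $\tau>0$ and are evanescent for $\tau<0$.

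\begin{definition}[boundary spaces]
Let $X$ and $X^*$ be the Hilbert spaces of tempered distributions on $\Gamma\times\R$ whose transforms are functions with
\begin{align*}
\norm q_X^2=\int\abs\tau^{1/2}\abs{\calF q}^2\der(\tau,\xi)<\infty,\qquad\norm g_{X^*}^2=\int\abs\tau^{-1/2}\abs{\calF g}^2\der(\tau,\xi)<\infty,
\end{align*}
respectively. They are dual to each other through $\ip gq=\int\calF g\,\overline{\calF q}\der(\tau,\xi)$.
\end{definition}

Spaces of this type are customary for Schr\"odinger boundary problems, see \cite{Aud}. The set $C_c^\infty(\Gamma\times\R)$ is dense in both of them. The embedding $\dot H^{1/4}(\R)\subseteq L^4(\R)$, Minkowski's inequality and duality give
\begin{align}\label{eq:embed}
X\hookrightarrow L^4(\R;L^2(\Gamma)),\qquad L^{4/3}(\R;L^2(\Gamma))\hookrightarrow X^*.
\end{align}
For $g\in L^{4/3}(\R;L^2(\Gamma))$ the pairing $\ip gq$ is the integral of $g\overline q$. We write $\chi_t$ for multiplication by the characteristic function of the time interval $(-\infty,t)$. By Lemma~\ref{lem:cutoff}, it acts boundedly on $X$ and on $X^*$.

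We now define operators $R$, $B$ and $\Lambda$ by
\begin{gather*}
\calF R\phi(\tau,\xi)=\one_{\{\tau>0\}}\tau^{-1/2}\,\calC\phi(\sqrt\tau,\xi),\qquad\calC Bg(\eta,\xi)=2\,\calF g(\eta^2,\xi),\\
\calF\Lambda q=\lambda(\tau)\calF q,\qquad\text{where }\lambda(\tau)=\begin{cases}-\ii\,\tau^{1/2},&\tau>0,\\ \abs\tau^{1/2},&\tau<0.\end{cases}
\end{gather*}
The substitution $\tau=\eta^2$ shows that $R\colon L^2\to X$ and $B\colon X^*\to L^2$ are bounded and that
\begin{align}\label{eq:adjoint}
\ip g{R\phi}=\ip{Bg}\phi.
\end{align}
The same substitution shows that $R\phi$ is the restriction of $S(\cdot)\phi$ to $\Gamma\times\R$ whenever $\calC\phi\in C_c^\infty((0,\infty)\times\R^{n-1})$. So the boundedness of $R$ is the sharp Kato smoothing estimate \cite{KPV}.

The operator $\Lambda\colon X\to X^*$ is an isometric isomorphism, and it will turn out to be the Dirichlet-to-Neumann map. We put $K=\Lambda^{-1}$. The form of $\lambda$ yields
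\begin{align}
\Re\ip g{Kg}&\geq0&&\text{for }g\in X^*,\label{eq:positive}\\
\Re\bigl(\ee^{\ii\vartheta}\ip{\Lambda q}q\bigr)&\geq\min\{\sin\vartheta,\cos\vartheta\}\norm q_X^2&&\text{for }q\in X,\ 0<\vartheta<\tfrac\pi2.\label{eq:coercive}
\end{align}

\section{Auxiliary results on the linear part}\label{sec:linear}

The nonlinearity plays no role in this section. We begin with Duhamel's formula.

\begin{lemma}\label{lem:duhamel}
Let $w\in C^1([s,t];H^2)$, $F=\ii w_t+\Delta w$ and $g=w_x|_\Gamma$. Then
\begin{align}\label{eq:duhamel}
S(-t)w(t)=S(-s)w(s)-\ii\int_s^tS(-\sigma)F(\sigma)\der\sigma-\ii B(\one_{(s,t)}g).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:cos} we have $\partial_t(\ee^{\ii t\omega}\calC w)=-\ii\ee^{\ii t\omega}(\calC F+\sqrt{2/\pi}\,\hat g)$. We integrate in time and use the definition of $B$.
\end{proof}

The next result solves the linear problem for a given incoming wave and given Neumann data.

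\begin{proposition}\label{prop:linear}
Let $\phi\in L^2$ and $g\in X^*$, and set $w(t)=S(t)(\phi-\ii B\chi_tg)$. Then $w\in C(\R;L^2)$ solves $\ii w_t+\Delta w=0$ with traces $(R\phi-Kg,\,g)$. Moreover, $S(-t)w(t)$ converges in $L^2$ to $\phi$ as $t\to-\infty$ and to $\phi-\ii Bg$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Continuity and the two limits follow from Lemma~\ref{lem:cutoff}. Both sides of \eqref{eq:weak} are linear and continuous in $(\phi,g)\in L^2\times X^*$, so it suffices to check \eqref{eq:weak} on a set with dense span. The case $g=0$, $\calC\phi\in C_c^\infty$ is clear.

Let now $\phi=0$ and $\calF g\in C_c^\infty(\{\tau\neq0\})$. Define $v$ by
\begin{align*}
\hat v(x,\xi,t)=-\frac{\ee^{-\ii t\abs\xi^2}}{\sqrt{2\pi}}\int_\R\ee^{-\lambda(\tau)x-\ii t\tau}\,\frac{\calF g(\tau,\xi)}{\lambda(\tau)}\der\tau.
\end{align*}
Since $\lambda(\tau)^2=-\tau$, this is a smooth solution of $\ii v_t+\Delta v=0$, and $v=-Kg$, $v_x=g$ on $\Gamma$. On the part of the support where $\tau<0$, the integrand decays exponentially in $x$. On the part where $\tau>0$, the phase $x\sqrt\tau-t\tau$ has $\tau$-derivative at least $c(x+\abs t)$ if $t\leq0$. Integration by parts therefore shows that $\hat v$ and its derivatives decay faster than any power of $x+\abs t$ for $t\leq0$. In the same way they decay rapidly in $x$, locally uniformly in $t\in\R$. They also have compact support in $\xi$. Hence $v\in C^1(\R;H^2)$, and $\norm{v(s)}\to0$ as $s\to-\infty$. Letting $s\to-\infty$ in \eqref{eq:duhamel}, we find $v=w$.
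\end{proof}

The following estimates are the core of the paper. The imaginary part of $\int g\overline q$ is the flux of mass through the boundary. Its real part is bounded from above by the masses at the two endpoints, however long the time interval is.

\begin{lemma}\label{lem:key}
Let $1<r<\infty$, $w\in C([0,T];L^2)$ and $F\in L^1(0,T;L^2)$. Assume that $w$ solves $\ii w_t+\Delta w=F$ with traces $q\in L^r(\Gamma\times(0,T))$ and $g\in L^{r'}(\Gamma\times(0,T))$. Set
\begin{align*}
Z=\int_{\Gamma\times(0,T)}g\,\overline q\der(y,t),\qquad M=\max_{0\leq t\leq T}\norm{w(t)},\qquad N=\int_0^T\norm{F(t)}\der t.
\end{align*}
Then
\begin{gather}
\bigl\lvert\norm{w(T)}^2-\norm{w(0)}^2-2\Im Z\bigr\rvert\leq2MN,\label{eq:imag}\\
\Re Z\leq\norm{w(0)}\,\norm{w(T)}+3MN+N^2.\label{eq:real}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: Regular functions.} Assume that $w\in C^1([0,T];H^2)$. Green's formula gives
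\begin{align*}
\frac{\mathrm d}{\mathrm dt}\norm w^2=2\Im\int_\Gamma g\,\overline q\der y+2\Im\ip Fw,
\end{align*}
which proves \eqref{eq:imag}.

Put $G=\one_{(0,T)}g$. It belongs to $X^*$ by \eqref{eq:embed}. By Lemma~\ref{lem:duhamel} we have $w=w_1+w_2$ on $[0,T]$, where
\begin{align*}
w_1(t)=S(t)\bigl(w(0)-\ii B\chi_tG\bigr),\qquad w_2(t)=-\ii\int_0^tS(t-\sigma)F(\sigma)\der\sigma.
\end{align*}
Proposition~\ref{prop:linear} gives the traces of $w_1$. The function $w_2$ solves the equation with source $F$ and traces $(q_2,0)$, where
\begin{align*}
q_2=-\ii\int_0^T\one_{(\sigma,T)}\,RS(-\sigma)F(\sigma)\der\sigma\in L^4(0,T;L^2(\Gamma)).
\end{align*}
This is clear if $F$ is a smooth function of $t$ with values in $D(\Delta_N)$, and it extends to all $F\in L^1(0,T;L^2)$ by density and \eqref{eq:embed}. Since traces are unique, $q=Rw(0)-KG+q_2$ on $\Gamma\times(0,T)$. With \eqref{eq:adjoint} we obtain
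\begin{align}\label{eq:Z}
Z=\ip{BG}{w(0)}-\ip G{KG}+\ii\int_0^T\ip{B(\one_{(\sigma,T)}g)}{S(-\sigma)F(\sigma)}\der\sigma.
\end{align}
Formula \eqref{eq:duhamel} yields
\begin{align*}
BG=\ii\bigl(S(-T)w(T)-w(0)\bigr)-\int_0^TS(-\sigma)F(\sigma)\der\sigma,\qquad\norm{B(\one_{(\sigma,T)}g)}\leq2M+N.
\end{align*}
Because $\ii\norm{w(0)}^2$ is imaginary, the real part of the first term in \eqref{eq:Z} is at most $\norm{w(0)}\norm{w(T)}+MN$. The second term has nonpositive real part by \eqref{eq:positive}. The third term is bounded by $(2M+N)N$. This proves \eqref{eq:real}.

\medskip

\textbf{Step 2: The general case.} Let $0<\eps<\delta<T/2$. We denote by a subscript $\eps$ the convolution with a nonnegative mollifier in the variables $(y,t)$ that is supported in the ball of radius $\eps$. On $[\delta,T-\delta]$ the function $w_\eps$ solves the equation with source $F_\eps$ and traces $(q_\eps,g_\eps)$. All $(y,t)$-derivatives of $w_\eps$ are continuous with values in $L^2$. The same is true for
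\begin{align*}
\partial_x^2w_\eps=F_\eps-\ii\partial_tw_\eps-\Delta_yw_\eps,
\end{align*}
and therefore for $\partial_xw_\eps$. So $w_\eps\in C^1([\delta,T-\delta];H^2)$, and Step~1 applies on this interval. Mollification does not increase $M$ or $N$. As $\eps\to0$, we have $q_\eps\to q$ in $L^r$ and $g_\eps\to g$ in $L^{r'}$ on $\Gamma\times(\delta,T-\delta)$, and $w_\eps(t)\to w(t)$ in $L^2$ for $t\in[\delta,T-\delta]$. The assertion follows by letting first $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:scattering}}\label{sec:main}

We set $k=\frac{\abs{p-1}}{2\sqrt p}$ and note that $k+\sqrt{1+k^2}=\mu$. By Lemma~\ref{lem:sector}, the number $z=(f(\zeta)-f(\zeta'))\overline{(\zeta-\zeta')}$ satisfies
\begin{align}\label{eq:sector}
\Re z\geq0,\qquad\abs{\Im z}\leq k\Re z
\end{align}
for all $\zeta,\zeta'\in\C$. We first combine this with Lemma~\ref{lem:key}.

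\begin{lemma}\label{lem:stability}
Let $u$ be a solution on $[0,T]$. Let $v\in C([0,T];L^2)$ solve $\ii v_t+\Delta v=F\in L^1(0,T;L^2)$ with traces $(\tilde q,f(\tilde q))$, where $\tilde q\in L^{p+1}(\Gamma\times(0,T))$. Put $w=v-u$.
\begin{enumerate}
\item[(a)] If $F=0$, then $\mu^{-1}\norm{w(0)}\leq\norm{w(T)}\leq\mu\norm{w(0)}$.
\item[(b)] If $w(0)=0$, then $\max_{[0,T]}\norm w\leq(6k+3)\int_0^T\norm{F(t)}\der t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key} applies to $w$ with $r=p+1$, and $\abs{\Im Z}\leq k\Re Z$ by \eqref{eq:sector}. In case (a) we get
\begin{align*}
\bigl\lvert\norm{w(T)}^2-\norm{w(0)}^2\bigr\rvert=2\abs{\Im Z}\leq2k\Re Z\leq2k\norm{w(0)}\norm{w(T)}.
\end{align*}
Solving this quadratic inequality for either of the two norms gives the claim. In case (b) we apply Lemma~\ref{lem:key} on $[0,t]$ for each $t\leq T$ and obtain $M^2\leq2k(3MN+N^2)+2MN$. This implies $M\leq(6k+3)N$.
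\end{proof}

Next we solve the equation on the boundary. In view of Proposition~\ref{prop:linear}, it reads $q=R\phi-Kf(q)$. To treat the initial value problem and the scattering problem together, we switch on the nonlinearity only during a time interval $J$.

\begin{lemma}\label{lem:existence}
Let $\phi\in L^2$, and let $J=(0,\infty)$ or $J=\R$. Then there is a solution $u$ on $\overline J$ such that $S(-t)u(t)$ converges in $L^2$ as $t\to\infty$. In the first case $u(0)=\phi$. In the second case $S(-t)u(t)\to\phi$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Consider
\begin{align*}
V=\{q\in X\colon q|_{\Gamma\times J}\in L^{p+1}(\Gamma\times J)\},\qquad\norm q_V=\norm q_X+\norm q_{L^{p+1}(\Gamma\times J)},
\end{align*}
as a real Banach space. It is isomorphic to a closed subspace of $X\times L^{p+1}(\Gamma\times J)$, hence reflexive and separable. Choose $\vartheta\in(0,\frac\pi2)$ with $k\tan\vartheta\leq1$, and define $A\colon V\to V'$ by
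\begin{align*}
(Aq)(\psi)=\Re\Bigl[\ee^{\ii\vartheta}\Bigl(\ip{\Lambda q}\psi+\int_{\Gamma\times J}f(q)\overline\psi\der(y,t)\Bigr)\Bigr].
\end{align*}
The map $A$ is continuous. Every $z$ with \eqref{eq:sector} satisfies $\Re(\ee^{\ii\vartheta}z)\geq(\cos\vartheta-k\sin\vartheta)\Re z\geq0$. Together with \eqref{eq:coercive}, this shows that $A$ is monotone. Moreover,
\begin{align*}
(Aq)(q)\geq\min\{\sin\vartheta,\cos\vartheta\}\Bigl(\norm q_X^2+\norm q_{L^{p+1}(\Gamma\times J)}^{p+1}\Bigr),
\end{align*}
so that $(Aq)(q)/\norm q_V\to\infty$ as $\norm q_V\to\infty$. The Browder--Minty theorem \cite[Theorem~26.A]{Zei} states that a continuous, monotone and coercive map from a real, separable, reflexive Banach space to its dual is surjective. Hence there is $q\in V$ with $(Aq)(\psi)=\Re[\ee^{\ii\vartheta}\ip{\Lambda R\phi}\psi]$ for all $\psi\in V$. Replacing $\psi$ by $\ii\psi$, we see that $g=\Lambda(R\phi-q)\in X^*$ satisfies
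\begin{align}\label{eq:g}
\ip g\psi=\int_{\Gamma\times J}f(q)\overline\psi\der(y,t)\qquad\text{for all }\psi\in V.
\end{align}
In particular, $g=\one_Jf(q)$ as a distribution.

Set $u(t)=S(t)(\phi-\ii B\chi_tg)$. By Proposition~\ref{prop:linear}, its traces are $(R\phi-Kg,g)=(q,\one_Jf(q))$. So $u$ is a solution on $\overline J$, and $S(-t)u(t)$ has the asserted limits. Finally, let $J=(0,\infty)$ and $\psi\in X$. Then $\chi_0\psi$ belongs to $V$ and vanishes on $\Gamma\times J$. Thus \eqref{eq:g} gives $\ip{\chi_0g}\psi=\ip g{\chi_0\psi}=0$. Hence $\chi_0g=0$ and $u(0)=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} without the optimality of $\mu$]
The class of solutions is invariant under time translations and under the reflection $u\mapsto\overline{u(-\,\cdot\,)}$. Lemma~\ref{lem:stability}(a) thus gives \eqref{eq:lip}, and uniqueness follows.

Lemma~\ref{lem:existence} provides solutions on $[0,\infty)$ with data $u_0$ and $\overline{u_0}$. We reflect the second one and join the two at $t=0$. The resulting function lies in $C(\R;L^2)$. It satisfies \eqref{eq:weak} also for test functions that do not vanish near $t=0$. To see this, cut $\varphi$ off on $\{\abs t<\eps\}$ and let $\eps\to0$; the two additional terms cancel in the limit because $u$ is continuous.

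To prove \eqref{eq:apriori}, we apply Lemma~\ref{lem:key} to $u$ on any compact interval. Here $Z=\int\abs q^{p+1}$ is real. So \eqref{eq:imag} gives the conservation of mass, and \eqref{eq:real} gives $Z\leq\norm{u_0}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
The limits $u_\pm$ exist by Lemma~\ref{lem:existence} and reflection, since $\overline{S(t)\phi}=S(-t)\overline\phi$. The group $S$ is unitary, so letting $t\to\pm\infty$ or $s\to\pm\infty$ in \eqref{eq:lip} gives
\begin{align}\label{eq:bilip}
\mu^{-1}\norm{u_0-v_0}\leq\norm{W_\pm u_0-W_\pm v_0}\leq\mu\norm{u_0-v_0}.
\end{align}
The map $W_-$ is onto by Lemma~\ref{lem:existence} with $J=\R$, and $W_+$ is onto by reflection.
\end{proof}

For later use we note that uniqueness implies
\begin{align}\label{eq:intertwine}
W_\pm(u(t))=S(t)u_\pm\qquad\text{for all }t\in\R.
\end{align}

\section{Strong solutions and their regularity}\label{sec:strong}

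Regularity in time follows from \eqref{eq:lip} by comparing a solution with its translates. Regularity in space is then an elliptic question.

\begin{lemma}\label{lem:liptime}
Let $u$ be a solution on $\R$ with $\norm{u(h)-u(0)}\leq\ell h$ for all $h>0$. Then $u(t)\in\calD$ and $\norm{\Delta u(t)}\leq\mu\ell$ for all $t\in\R$. Moreover, $E(u(t))=\frac12\norm{\nabla u_\pm}^2$ for all $t\in\R$.
\end{lemma}

\begin{proof}
\textbf{Part 1: Regularity.} Estimate \eqref{eq:lip} for $u$ and $u(\cdot+h)$ shows that $u\colon\R\to L^2$ is Lipschitz continuous with constant $\mu\ell$. So it is differentiable almost everywhere, and $\norm{u_t}\leq\mu\ell$. We insert products of a function of $(x,y)$ and a function of $t$ into \eqref{eq:weak}, taking the first factor from a countable dense set. It follows that, for almost every $t$, the function $u(t)$ satisfies the hypothesis of Lemma~\ref{lem:elliptic} with $H=-\ii u_t(t)$. For these $t$ we thus have $u(t)\in\calD$, $\Delta u(t)=-\ii u_t(t)$, and a uniform bound in $H^2$.

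An arbitrary $t$ is a limit of such times $t_j$. By interpolation, $u(t_j)\to u(t)$ in $H^\gamma$ for all $\gamma<2$. So the traces of $u(t_j)$ and $u_x(t_j)$ converge in $L^2(\Gamma)$, and almost everywhere along a subsequence. Hence $u(t)\in\calD$ and $\norm{\Delta u(t)}\leq\mu\ell$.

\medskip

\textbf{Part 2: Conservation of energy.} Lemma~\ref{lem:convex}(a) gives
\begin{align*}
E(u(t+h))-E(u(t))\geq-\Re\ip{\Delta u(t)}{u(t+h)-u(t)}\qquad\text{for all }t,h\in\R.
\end{align*}
In particular, $t\mapsto E(u(t))$ is Lipschitz continuous. For almost every $t$ the right-hand side equals $h\Re\ip{\ii u_t(t)}{u_t(t)}+o(h)=o(h)$. Since $h$ may have either sign, the derivative of $E(u(t))$ vanishes almost everywhere. So the energy is constant.

\medskip

\textbf{Part 3: The value of the energy.} Let $v\in H^2$ and $\rho\geq1$. On $\{\omega>\rho^2\}$ we have $\omega\geq\frac12(\eta^2+\rho^2)$, and so \eqref{eq:cos} implies
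\begin{align*}
\int_{\{\omega>\rho^2\}}\omega\abs{\calC v}^2\der(\eta,\xi)\leq\frac2{\rho^2}\norm{\Delta v}^2+\frac4\rho\norm{v_x}_{L^2(\Gamma)}^2\leq\frac C\rho\norm v_{H^2}^2.
\end{align*}
The left-hand side does not change if $v$ is replaced by $S(-t)v$. As $u$ is bounded in $H^2$, the convergence $S(-t)u(t)\to u_\pm$ therefore holds in $H^1$. Thus $\norm{\nabla u(t)}\to\norm{\nabla u_\pm}$ as $t\to\pm\infty$. By \eqref{eq:apriori}, the boundary term in $E(u(t))$ tends to zero along suitable sequences $t\to\pm\infty$. Hence the constant value of the energy is $\frac12\norm{\nabla u_\pm}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $u_0\in\calD$ and $q_0=u_0|_\Gamma$. Then $q_0\in L^{p+1}(\Gamma)$ by Lemma~\ref{lem:convex}(a). The constant function $v(t)=u_0$ solves $\ii v_t+\Delta v=\Delta u_0$ with traces $(q_0,f(q_0))$. Lemma~\ref{lem:stability}(b) gives
\begin{align}\label{eq:firststep}
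\norm{u(h)-u_0}\leq(6k+3)\norm{\Delta u_0}\,h\qquad\text{for all }h>0.
\end{align}
So Lemma~\ref{lem:liptime} applies. The bound in $H^2$ follows from Lemma~\ref{lem:elliptic} and the conservation of mass. For $n\leq3$ we have $H^2\hookrightarrow L^\infty$.
\end{proof}

\section{Energy and wellposedness in the energy space}\label{sec:energy}

We pass from strong solutions to solutions of finite energy by approximating at $t=0$ for one inequality and at $t=\infty$ for the other.

\begin{lemma}\label{lem:energyid}
Let $u_0\in L^2$. Then $u_0\in\calE$ if and only if $u_+\in H^1$, and in this case $E(u_0)=\frac12\norm{\nabla u_+}^2$. The same holds for $u_-$.
\end{lemma}

\begin{proof}
Let $u_0\in\calE$. By Lemma~\ref{lem:convex}(c) there are $v_j\in\calD$ with $v_j\to u_0$ in $L^2$ and $E(v_j)\leq E(u_0)$. By \eqref{eq:firststep} and Lemma~\ref{lem:liptime} we have $\frac12\norm{\nabla W_+v_j}^2=E(v_j)$. Since $W_+v_j\to u_+$ in $L^2$, it follows that $u_+\in H^1$ and $\frac12\norm{\nabla u_+}^2\leq E(u_0)$.

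Conversely, let $u_+\in H^1$. Choose $\phi_j\in D(\Delta_N)$ with $\phi_j\to u_+$ in $H^1$, and let $u^j$ be the solution with data $W_+^{-1}\phi_j$. By \eqref{eq:bilip} and \eqref{eq:intertwine},
\begin{align*}
\norm{u^j(h)-u^j(0)}\leq\mu\norm{S(h)\phi_j-\phi_j}\leq\mu\norm{\Delta_N\phi_j}\,h\qquad\text{for all }h>0.
\end{align*}
So Lemma~\ref{lem:liptime} gives $E(u^j(0))=\frac12\norm{\nabla\phi_j}^2$. As $u^j(0)\to u_0$ in $L^2$, Lemma~\ref{lem:convex}(b) yields $E(u_0)\leq\frac12\norm{\nabla u_+}^2$. The proof for $u_-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Lemma~\ref{lem:energyid} and \eqref{eq:intertwine} give
\begin{align*}
E(u(t))=\tfrac12\norm{\nabla S(t)u_\pm}^2=\tfrac12\norm{\nabla u_\pm}^2=E(u_0).
\end{align*}
They also show that $W_\pm\colon\calE\to H^1$ is bijective. By Lemma~\ref{lem:convex}(b), convergence in $\calE$ is equivalent to convergence in $L^2$ together with convergence of $E$. Likewise, convergence in $H^1$ is equivalent to convergence in $L^2$ together with convergence of $\norm{\nabla\,\cdot\,}$. Hence $W_\pm\colon\calE\to H^1$ is a homeomorphism.

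Now let $u_0^j\to u_0$ in $\calE$. If $t_j\to t\in\R$, then $u^j(t_j)\to u(t)$ in $L^2$ by \eqref{eq:lip}, and the energies converge. So
\begin{align}\label{eq:finite}
u^j(t_j)\to u(t)\quad\text{in }\calE.
\end{align}
If $t_j\to\pm\infty$, then $S(-t_j)u^j(t_j)\to u_\pm$ in $L^2$, and
\begin{align*}
\tfrac12\norm{\nabla S(-t_j)u^j(t_j)}^2+\tfrac1{p+1}\norm{u^j(t_j)}_{L^{p+1}(\Gamma)}^{p+1}=E(u_0^j)\to\tfrac12\norm{\nabla u_\pm}^2.
\end{align*}
By weak lower semicontinuity of the first term we conclude that
\begin{align}\label{eq:infinite}
\norm{u^j(t_j)-S(t_j)u_\pm}_{H^1}+\norm{u^j(t_j)}_{L^{p+1}(\Gamma)}\to0.
\end{align}
For the constant sequence $u_0^j=u_0$, statements \eqref{eq:finite} and \eqref{eq:infinite} give $u\in C(\R;\calE)$ and the asserted scattering. Using them for both $u^j$ and $u$, we get $\norm{u^j(t_j)-u(t_j)}_{\calE}\to0$ whenever $t_j$ converges in $[-\infty,\infty]$. Every sequence of times has such a subsequence, so the convergence is uniform on $\R$.
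\end{proof}

\section{Optimality of the Lipschitz constant}\label{sec:optimal}

We complete the proof of Theorem~\ref{thm:main} by computing the reflection of long wave packets.

\begin{proposition}
Assume that $\norm{u(t)-\tilde u(t)}\leq\mu'\norm{u(0)-\tilde u(0)}$ for all solutions $u,\tilde u$ on $\R$ and all $t>0$. Then $\mu'\geq\mu$.
\end{proposition}

\begin{proof}
For $p=1$ this follows from the conservation of mass, so let $p\neq1$. We call $Q$ a profile if $Q$ and $f(Q)$ belong to $C_c^3((0,1)\times\R^{n-1})$. For a profile $Q$ we put
\begin{align*}
a=\tfrac12\bigl(Q+\ii f(Q)\bigr),\qquad b=\tfrac12\bigl(Q-\ii f(Q)\bigr).
\end{align*}
Fix $\theta\in C_c^\infty(\R)$ with $\theta(0)=1$. For $0<\eps<1$ and $0\leq t\leq T=\frac1{2\eps}$ we define
\begin{align*}
v(x,y,t)=\ee^{-\ii t}\bigl[&\ee^{-\ii x}a(\eps(2t+x),\eps y)+\ee^{\ii x}b(\eps(2t-x),\eps y)\\
&-\eps x\,\theta(x)(\partial_1a-\partial_1b)(2\eps t,\eps y)\bigr].
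\end{align*}
On $\Gamma$ we have $v=\ee^{-\ii t}Q(2\eps t,\eps y)$ and $v_x=\ee^{-\ii t}\,\ii(b-a)(2\eps t,\eps y)=f(v)$. Let $F=\ii v_t+\Delta v$. At each time, the first two terms of $v$ contribute $O(\eps^2)$ to $F$ on a set of measure $O(\eps^{-n})$. The third term contributes $O(\eps)$ on a set of measure $O(\eps^{1-n})$. Hence $\int_0^T\norm F\der t=O(\eps^{(1-n)/2})$. Furthermore,
\begin{align*}
v(x,y,0)=\ee^{-\ii x}a(\eps x,\eps y),\qquad v(x,y,T)=\ee^{\ii(x-T)}b(1-\eps x,\eps y).
\end{align*}
By Lemma~\ref{lem:stability}(b), the solution $u$ with data $v(0)$ satisfies $\norm{u(T)-v(T)}=o(\eps^{-n/2})$. We apply the hypothesis to the solutions obtained from two profiles $Q$ and $\tilde Q$, multiply by $\eps^{n/2}$ and let $\eps\to0$. This yields
\begin{align}\label{eq:profiles}
\norm{\tilde b-b}_{L^2}\leq\mu'\norm{\tilde a-a}_{L^2}.
\end{align}

Let $\kappa>0$ satisfy $\kappa^{p-1}=p^{-1/2}$. Take $Q=\kappa\beta^m$, where $\beta\in C_c^\infty((0,1)\times\R^{n-1})$ is nonnegative and equals $1$ on a ball, and where $m>3\max\{1,1/p\}$. Take $\tilde Q=Q+\delta\zeta\psi$, where $\zeta\in\C$, $\delta>0$ is small, and $\psi\neq0$ is real, smooth and compactly supported in that ball. Both functions are profiles. Dividing \eqref{eq:profiles} by $\delta$ and letting $\delta\to0$, we obtain
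\begin{align*}
\abs{\zeta-\ii Df(\kappa)\zeta}\leq\mu'\abs{\zeta+\ii Df(\kappa)\zeta},\qquad\text{where }Df(\kappa)\zeta=\sqrt p\,\Re\zeta+\frac\ii{\sqrt p}\Im\zeta.
\end{align*}
The choice $\zeta=1-\ii\sqrt p$ gives $2\sqrt p\leq2\mu'$, and the choice $\zeta=1+\ii\sqrt p$ gives $2\leq2\sqrt p\,\mu'$.
\end{proof}

\appendix

\section{Two elementary lemmas}\label{app:A}

The first lemma is the inequality from \cite{LP}. We include its short proof.

\begin{lemma}\label{lem:sector}
For $\zeta,\zeta'\in\C$, the number $z=(f(\zeta)-f(\zeta'))\overline{(\zeta-\zeta')}$ satisfies $\Re z\geq0$ and $\abs{\Im z}\leq\frac{\abs{p-1}}{2\sqrt p}\Re z$.
\end{lemma}

\begin{proof}
Let $\rho>0$ and $h=\ee^{\ii\theta}(\alpha+\ii\beta)$ with $\theta,\alpha,\beta\in\R$. The real differential of $f$ satisfies
\begin{align*}
\bigl(Df(\rho\ee^{\ii\theta})h\bigr)\overline h=\rho^{p-1}(p\alpha+\ii\beta)(\alpha-\ii\beta)=\rho^{p-1}\bigl(p\alpha^2+\beta^2+\ii(1-p)\alpha\beta\bigr).
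\end{align*}
Since $2\sqrt p\,\abs{\alpha\beta}\leq p\alpha^2+\beta^2$, this number lies in the closed convex sector in question. If the segment from $\zeta'$ to $\zeta$ avoids $0$, we take $h=\zeta-\zeta'$ and integrate along it. The remaining cases follow by continuity.
\end{proof}

\begin{lemma}\label{lem:cutoff}
The operators $\chi_t$ are bounded on $X$ and, by duality, on $X^*$, uniformly in $t\in\R$. For $g\in X^*$ the map $t\mapsto\chi_tg\in X^*$ is continuous. It tends to $0$ as $t\to-\infty$ and to $g$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The square of the norm of $\dot H^{1/4}(\R)$ is a constant multiple of
\begin{align*}
[a]^2=\iint\frac{\abs{a(s)-a(\sigma)}^2}{\abs{s-\sigma}^{3/2}}\der s\der\sigma.
\end{align*}
Splitting the domain of integration at $t$ and using Hardy's inequality in $\dot H^{1/4}(\R)$, see \cite[Theorem~2.57]{BCD}, we get
\begin{align*}
[\chi_ta]^2\leq[a]^2+4\int_{-\infty}^t\frac{\abs{a(s)}^2}{\abs{s-t}^{1/2}}\der s\leq C[a]^2.
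\end{align*}
We apply this to $a(s)=\ee^{\ii s\abs\xi^2}\hat q(\xi,s)$ and integrate over $\xi$. This gives the bound on $X$, and hence on $X^*$. The remaining assertions hold for $g\in C_c^\infty(\Gamma\times\R)$ by \eqref{eq:embed}, and they extend to all of $X^*$ by density.
\end{proof}

\section{The stationary problem}\label{app:B}

The following facts are standard for monotone boundary conditions, cf.~\cite{Bre}. We prove them in the form in which they are used.

\begin{lemma}\label{lem:elliptic}
Let $v,H\in L^2$ and $q\in L^{p+1}(\Gamma)$ satisfy
\begin{align*}
\ip v{\Delta\varphi}-\ip H\varphi=\int_\Gamma\bigl(f(q)\overline\varphi-q\,\overline{\varphi_x}\bigr)\der y\qquad\text{for all }\varphi\in C_c^\infty(\overline\Omega).
\end{align*}
Then $v\in\calD$, $\Delta v=H$, $v|_\Gamma=q$, and $\norm v_{H^2}\leq C(n)(\norm v+\norm H)$. The hypothesis holds for every $v\in\calD$ with $H=\Delta v$ and $q=v|_\Gamma$.
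\end{lemma}

\begin{proof}
Clearly $\Delta v=H$ in $\Omega$. Let $D_h$ be a difference quotient in one of the directions $y_j$, and let $P$ be either $D_h$ or the identity. We mollify $Pv$ in $y$. As in Step~2 of the proof of Lemma~\ref{lem:key}, the result $(Pv)_\eps$ lies in $H^2$, and its traces are $(Pq)_\eps$ and $(Pf(q))_\eps$. Green's formula gives
\begin{align*}
\norm{\nabla(Pv)_\eps}^2=-\Re\ip{(PH)_\eps}{(Pv)_\eps}-\Re\int_\Gamma(Pf(q))_\eps\,\overline{(Pq)_\eps}\der y.
\end{align*}
As $\eps\to0$, the last integral converges to $\int_\Gamma Pf(q)\,\overline{Pq}\der y$, whose real part is nonnegative by Lemma~\ref{lem:sector}. Therefore $\norm{\nabla Pv}^2\leq\abs{\ip{PH}{Pv}}$. In particular $v\in H^1$, $\norm{\nabla v}^2\leq\norm H\norm v$, and
\begin{align*}
\norm{\nabla D_hv}^2\leq\norm H\,\norm{D_{-h}D_hv}\leq\norm H\,\norm{\nabla D_hv}.
\end{align*}
Hence $\norm{\nabla\partial_{y_j}v}\leq\norm H$. Since $v_{xx}=H-\Delta_yv$, we obtain $v\in H^2$ with the asserted bound. Green's formula now shows that $v=q$ and $v_x=f(q)$ on $\Gamma$.

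Conversely, if $v\in\calD$, then $\abs v^{p+1}=v_x\overline v$ on $\Gamma$, and this function is integrable. The last assertion thus follows from Green's formula as well.
\end{proof}

\begin{lemma}\label{lem:convex}
The energy has the following properties.
\begin{enumerate}
\item[(a)] We have $\calD\subseteq\calE$, and $E(\psi)\geq E(v)-\Re\ip{\Delta v}{\psi-v}$ for all $v\in\calD$ and $\psi\in\calE$.
\item[(b)] If $v_j\to v$ in $L^2$, then $E(v)\leq\liminf E(v_j)$. If in addition $E(v_j)\to E(v)<\infty$, then $v_j\to v$ in $\calE$.
\item[(c)] For every $u_0\in\calE$ there are $v_j\in\calD$ with $v_j\to u_0$ in $L^2$ and $E(v_j)\leq E(u_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion is contained in Lemma~\ref{lem:elliptic}. By Green's formula,
\begin{align*}
-\ip{\Delta v}{\psi-v}=\ip{\nabla v}{\nabla(\psi-v)}+\int_\Gamma f(v)\overline{(\psi-v)}\der y.
\end{align*}
The inequality follows from the convexity of the two integrands in $E$.

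(b) Along any subsequence with bounded energy, $v_j$ converges weakly to $v$ in $H^1$, and the traces converge weakly in $L^{p+1}(\Gamma)$. Both parts of $E$ are weakly lower semicontinuous, which gives the first claim. If $E(v_j)\to E(v)<\infty$, then each part converges separately. Strong convergence follows because $L^2$ and $L^{p+1}$ are uniformly convex.

(c) By the direct method, $E(v)+\frac j2\norm{v-u_0}^2$ has a minimizer $v_j\in\calE$. Its Euler--Lagrange equation is the hypothesis of Lemma~\ref{lem:elliptic} with $H=j(v_j-u_0)$, so $v_j\in\calD$. Comparison with $u_0$ gives $E(v_j)+\frac j2\norm{v_j-u_0}^2\leq E(u_0)$.
\end{proof}

\end{document}
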